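\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\RP{\mathbb{RP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Loss of dimension for geodesic Riesz minimizers]{Loss of dimension for minimizers of the geodesic Riesz energy on real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the geodesic Riesz $s$-energy on $\RP^d$ for exponents between the discrete and the uniform regimes. In this range Bilyk, Matzke, and Nathe predicted a succession of optimal measures of different dimensions. We prove that for all $d\ge2$ and $-1<s<\frac{d-3}{2}$ every minimizer has lower Hausdorff dimension at least $s+1$ and strictly less than $d$. Thus no minimizer has an atom, and none is absolutely continuous. For $-1\le s<0$ we show that every minimizer is concentrated on a set of dimension $O(d/\log d)$. Consequently, in high dimensions the dimension of minimizers passes through at least four disjoint ranges as $s$ varies.

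For lines in $\mathbb R^3$, every measure maximizing the mean $\lambda$-th power of the angle, $\frac12<\lambda<1$, is singular continuous, and its support has dimension less than two.
\end{abstract}

\maketitle

\section{Introduction and background}\label{s.intro}

We represent points of $\RP^d$, $d\ge2$, by unit vectors in $\mathbb R^{d+1}$. The angle $\theta(x,y)=\arccos|x\cdot y|$ between two lines is, up to normalization, their geodesic distance. For $s<d$ we consider the problem of minimizing
\begin{equation}\label{e.energy}
I(\mu)=\iint F(x,y)\,d\mu(x)\,d\mu(y),\qquad
F(x,y)=\begin{cases}\frac1s\,\theta(x,y)^{-s},& s\ne0,\\ -\log\theta(x,y),& s=0,\end{cases}
\end{equation}
over Borel probability measures on $\RP^d$. For $s=-\lambda<0$ this means maximizing the mean value of $\theta^\lambda$.

\subsection{The two known regimes}
A conjecture of Fejes T\'oth \cite{FT}, in its integral form \cite{BM}, says that for $s=-1$ the energy is minimized by the measure $\mu_{ONB}$ which is equidistributed on an orthonormal basis. Lim and McCann \cite{LM} proved that such measures are the only minimizers for all $s$ below some threshold in $(-2,-1]$. At the other end, Bilyk, Matzke, and Nathe \cite{BMN} proved that the uniform measure $\sigma$ is the only minimizer for $d-2\le s<d$.

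On the sphere the discrete and the uniform regimes meet at a single exponent, for both the Euclidean and the geodesic distance \cite{Bj,BD}. It was discovered in \cite{BMN} that on $\RP^d$ there is a gap between them. On the basis of experiments with $d=2$, that paper predicts further phase transitions inside the gap, with optimal measures of different dimensions. As far as we know, the rigorous results on this range only rule out particular candidates, such as $\sigma$ and $\mu_{ONB}$. Here we obtain information about the minimizers themselves.

\subsection{Main results}
Let $\dim$ denote Hausdorff dimension. The lower and upper dimensions of a probability measure are
\[
\dim_*\mu=\inf\{\dim A:\ \mu(A)>0\},\qquad \dim^*\mu=\inf\{\dim A:\ \mu(A)=1\}.
\]

\begin{theorem}\label{t.main}
Let $d\ge2$ and $-1<s<\frac{d-3}2$. There is $\delta=\delta(s,d)>0$ such that every minimizer $\mu$ of \eqref{e.energy} satisfies
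\[
s+1\le\dim_*\mu\le d-\delta .
\]
If in addition $s<-\frac12$ or $d\ge 8+5(s+1)(s+2)$, then $\dim^*\mu\le d-\delta$, and for $s<0$ even $\dim\supp\mu\le d-\delta$.
\end{theorem}

For negative exponents and large $d$, almost all of the dimension is lost.

\begin{theorem}\label{t.high}
Let $d\ge2$ and $-1\le s<0$. Then every minimizer $\mu$ of \eqref{e.energy} satisfies
\[
\dim^*\mu\le \frac{300\,d}{\log d}.
\]
\end{theorem}

Together with \cite{LM,BMN}, these theorems show that the dimension does change inside the gap.

\begin{corollary}\label{c.cascade}
Let $d$ be sufficiently large, and let $\mu$ be any minimizer of \eqref{e.energy}. Then
\begin{itemize}
\item $\dim_*\mu=0$ if $s\le-2$;
\item $0<\dim_*\mu<d/3$ if $-1<s<0$;
\item $d/3<\dim_*\mu<d$ if $d/3\le s<\frac{d-3}2$;
\item $\dim_*\mu=d$ if $d-2\le s<d$.
\end{itemize}
\end{corollary}

\begin{remark}
We do not identify the minimizers, and we do not settle the conjecture of Fejes T\'oth. We do not expect the upper bounds to be sharp, see Section \ref{s.further}.
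\end{remark}

\subsection{The case $d=2$}
The experiments in \cite[Section 8]{BMN} concern $\RP^2$ and $0<\lambda<1$. The explicit candidates considered there are $\sigma$ and the \emph{pole-equator} measures, which consist of a point mass at some $p$ and a measure on $p^\perp$. The best of the latter has an atom of weight $\lambda/(2\lambda+1)$. Theorem \ref{t.main} and Proposition \ref{p.frost} below give the following.

\begin{corollary}\label{c.plane}
Let $\mu$ maximize $\iint\theta^\lambda\,d\mu\,d\mu$ on $\RP^2$.
\begin{enumerate}[(i)]
\item If $0<\lambda<1$, then $\mu$ has no atoms. Hence no pole-equator measure is a maximizer.
\item If $\frac12<\lambda<1$, then $1-\lambda\le\dim\supp\mu<2$.
\end{enumerate}
\end{corollary}

Part (ii) includes the values $\frac12<\lambda<0.59$, for which the computations reported in \cite{BMN} had pointed to $\sigma$.

\subsection{Related work and the method of proof}
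The bound $\dim_*\mu\ge s+1$ follows an idea of Balagu\'e, Carrillo, Laurent, and Raoul \cite{BCLR}. The main work lies in the upper bounds. These use the classical fact that a kernel is conditionally positive definite on the support of any minimizer \cite{Bj}. This fact, combined with a singularity of the kernel away from the diagonal, was used to restrict supports for the causal variational principle in \cite{FS,BFSM} and for $p$-frame energies in \cite{BGMPV}. Those kernels are smooth on the diagonal. Ours has a repulsive singularity there, which competes with its corner at orthogonal pairs.

Carrillo and Shu \cite{CS} constructed Euclidean potentials whose equilibria show fractal behavior. On flat tori, Zhou \cite{Zh} showed that the cut locus makes the uniform measure unstable for all positive powers of the distance.

Section \ref{s.first} shows that a positive proportion of points $x$ are held in place by nearly orthogonal mass: the hyperplanes $z^\perp$ passing within $r$ of $x$ have total weight at least $cr$. Section \ref{s.second} shows that, because of positive definiteness, these hyperplanes meet a set of nearly full dimension too rarely to do this. This proves Theorem \ref{t.main}. Section \ref{s.high} treats sets of large codimension, which may touch the hyperplanes without crossing them. We show that each such contact flattens the set in one more direction, and we count how often this can happen.

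\section{Preliminaries: the kernel, variational conditions, local coordinates}\label{s.prelim}

From now on $-1\le s<d-2$, and $\mu$ is a fixed minimizer. We write
\[
K=\supp\mu,\qquad E=I(\mu),\qquad U(x)=\int F(x,y)\,d\mu(y),\qquad S_r(z)=\{x:|x\cdot z|\le r\},
\]
and $I(\cdot,\cdot)$ denotes the bilinear form associated with $I$. Constants in $\lesssim$ and $\asymp$ may depend on $d$, $s$, and the measures and exponents fixed in the argument, but not on scales or on variable points and sets.

\subsection{The kernel}
We have $F(x,y)=\Phi(|x\cdot y|)$, where $\Phi(t)=\frac1s(\arccos t)^{-s}$, or $\Phi(t)=-\log\arccos t$ if $s=0$. The derivative
\[
\Phi'(t)=\left(\tfrac\pi2-\arcsin t\right)^{-s-1}(1-t^2)^{-1/2}
\]
has nonnegative Taylor coefficients (compare \cite{BD}). Put $\kappa=\Phi'(0)$ and $E_0=E-\Phi(0)>0$. Then
\begin{equation}\label{e.coef}
\Phi''(0)=\tfrac2\pi(s+1)\kappa,\qquad \Phi'''(0)=\left(1+\tfrac4{\pi^2}(s+1)(s+2)\right)\kappa .
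\end{equation}
For $t=\cos\theta\in[0,1)$ we have
\begin{gather}
\Phi(t)-\Phi(-t)\ge2\kappa t,\qquad \kappa t\le\Phi(t)-\Phi(0)\le t\Phi'(t),\label{e.convex}\\
t\Phi'(t)=\theta^{-s-1}\cot\theta,\qquad (1-t^2)\Phi''(t)=(s+1)\theta^{-s-2}+t\Phi'(t).\label{e.ode}
\end{gather}
With $u=2\theta/\pi$, the product formulas for the sine and the cosine give
\begin{equation}\label{e.cot}
\theta\cot\theta=(1-u^2)\prod_{k\ge1}\frac{1-u^2/(2k+1)^2}{1-u^2/(2k)^2}\ge(1-u^2)\Big(1+\frac{5u^2}{36}\Big)\ge1-u .
\end{equation}
Since $1-u^{s+2}\le(s+2)(1-u)$, it follows that
\begin{equation}\label{e.far}
(s+1)\theta^{-s-2}\le\Phi''(0)+(s+1)(s+2)\,t\Phi'(t).
\end{equation}

\subsection{Variational conditions}
Call a signed measure $\eta$ of total mass zero \emph{admissible} if it has a bounded density with respect to $\mu$, or if $s<0$ and $\supp\eta\subset K$. The next lemma is standard.

\begin{lemma}\label{l.var}
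\begin{enumerate}[(i)]
\item We have $\int U\,d\nu\ge E$ for every probability measure $\nu$ of finite energy. Moreover, $U=E$ $\mu$-a.e.\ and $U\le E$ on $K$. If $s<0$, then $U\ge E$ everywhere and $U=E$ on $K$.
\item If $\eta,\eta'$ are admissible, then $I(\eta)\ge0$ and $I(\eta,\eta')^2\le I(\eta)I(\eta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality follows by comparing $\mu$ with $(1-\varepsilon)\mu+\varepsilon\nu$. Applied to normalized restrictions of $\mu$, it gives $U\ge E$ $\mu$-a.e., and hence $U=E$ $\mu$-a.e. The rest of (i) holds because $U$ is lower semicontinuous and, for $s<0$, point masses have finite energy.

If $\eta$ has a bounded density, then $E\le I(\mu+\varepsilon\eta)=E+\varepsilon^2I(\eta)$ for small $\varepsilon$. For $s<0$ the kernel is continuous, and $I(\eta)\ge0$ extends to all admissible $\eta$ by weak$^*$ approximation. The last claim is the Cauchy--Schwarz inequality.
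\end{proof}

We shall also use two facts from \cite[Theorems 6.9 and 8.8]{Mat}. First, the set of $x$ with $\sup_{r>0}r^{-D}\mu(B(x,r))=\infty$ has dimension at most $D$. Second, a Borel set of dimension greater than $D$ carries a nonzero measure $\nu$ with $\nu(B(x,r))\le r^D$ for all $x$ and $r$ (Frostman's lemma).

\subsection{Local coordinates}\label{s.chart}
Let $Q_0$ be a dyadic cube in $\{\xi\in\mathbb R^d:|\xi|\le\frac14\}$. We identify $\xi\in Q_0$ with the point $x=(1,\xi)/\sqrt{1+|\xi|^2}$. Cubes, polynomials, convex hulls, and differences of points refer to the coordinate $\xi$. Finitely many rotations of $Q_0$ cover $\RP^d$, and on $Q_0$ the Euclidean distance is comparable to $\theta$. A \emph{$\rho$-cube} is a half-open dyadic subcube of $Q_0$ of side $\rho$.

For a unit vector $z$ let $\ell_z(x)=z\cdot(1,\xi)$. This is an affine function with the same sign as $x\cdot z$, and $|x\cdot z|\le|\ell_z(x)|\le2|x\cdot z|$. We have $|\nabla\ell_z|\le1$. If $|\ell_z|\le\frac14$ somewhere on $Q_0$, then $|\nabla\ell_z|\ge\frac12$.

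Let $\mathcal P$ be the space of polynomials of degree at most $d$, and let $Q$ be a $\rho$-cube. We need two forms of Taylor's theorem. If $|x\cdot z|\le\frac12$ on $Q$, there are $p_z^\pm\in\mathcal P$ with
\begin{equation}\label{e.taylor1}
\sup_{x\in Q}|\Phi(\pm x\cdot z)-p^\pm_z(x)|\lesssim\rho^{d+1}.
\end{equation}
Next, $\theta^2$ is smooth on the closure of $Q_0\times Q_0$, so there the derivatives of $F$ of order $j\ge1$ are $O(\theta^{-s-j})$. Hence, if $y\in Q_0$ and $\dist(y,Q)\ge\rho$, there is $p\in\mathcal P$ with
\begin{equation}\label{e.taylor2}
\sup_{x\in Q}|F(x,y)-p(x)|\lesssim\rho^{d+1}\dist(y,Q)^{-s-d-1}.
\end{equation}

\section{First order conditions and nearly orthogonal pairs}\label{s.first}

In this section $-1<s<d-2$. Let $\mathcal D\varphi(t)=d\,t\varphi'(t)-(1-t^2)\varphi''(t)$, so that $-\Delta_x\varphi(x\cdot y)=(\mathcal D\varphi)(x\cdot y)$ on $\mathbb S^d$. For $0<\theta<\pi$,
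\begin{equation}\label{e.D}
(\mathcal D\Phi)(\cos\theta)=\theta^{-s-2}\big((d-1)\theta\cot\theta-(s+1)\big).
\end{equation}
Put $L(x,y)=(\mathcal D\Phi)(|x\cdot y|)$, with $L=+\infty$ on the diagonal. This kernel is lower semicontinuous, and since $s+1<d-1$,
\begin{equation}\label{e.L}
L\ge c\,\theta^{-s-2}-C
\end{equation}
for some $c,C>0$. Define
\[
\Lambda(x)=\int L(x,y)\,d\mu(y),\qquad K_*=\Big\{x\in K:\ \liminf_{r\to0}\frac{\mu(S_r(x))}r>0\Big\}.
\]

\begin{proposition}\label{p.frost}
We have $\mu(B(x,r))\lesssim r^{s+1}$ for all $x$ and $r$. Moreover, every $x\in K$ with $\Lambda(x)>0$ belongs to $K_*$.
\end{proposition}

\begin{proof}
Let $A$ denote surface area on $\mathbb S^d$. The distributional Laplacian of $F(\cdot,y)$ is $-L(\cdot,y)\,dA$ plus $2\kappa$ times the surface measure of the great subsphere $y^\perp$. There is no point mass at $\pm y$, because $s<d-2$.

For small $r$, let $g_r\ge0$ be the Green function of $B(x,r)$ with pole at $x$. At distance $v$ from $x$ it equals $|\mathbb S^{d-1}|^{-1}\int_v^r\sin^{1-d}\tau\,d\tau$. Thus $\int g_r\,dA\asymp r^2$. The integral of $g_r$ over $y^\perp$ is $O(r)$, and it vanishes unless $y\in S_r(x)$.

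Let $x\in K$. The uniform measure on $\partial B(x,r)$ has finite energy, so by Lemma \ref{l.var} the mean of $U$ over this sphere is at least $U(x)$. Green's formula gives
\begin{equation}\label{e.green}
\iint g_r(w)L(w,y)\,dA(w)\,d\mu(y)\le Cr\,\mu(S_r(x)).
\end{equation}
By \eqref{e.L} the left-hand side is at least $cr^{-s}\mu(B(x,r))-Cr^2$. This proves the first claim for small balls centered on $K$, and therefore for all balls. For the second claim, divide \eqref{e.green} by $\int g_r\,dA$, let $r\to0$, and use Fatou's lemma.
\end{proof}

The kernel $L$ is negative near orthogonal pairs, so the sign of $\Lambda$ is not obvious. We first show that it is positive on average.

\begin{proposition}\label{p.average}
We have $\int\Lambda\,d\mu>0$, and hence $\mu(K_*)>0$.
\end{proposition}

\begin{proof}
By \eqref{e.L} we may assume that $\theta^{-s-2}$ is $\mu\times\mu$-integrable. Write
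\[
\Phi_e(t)=\Phi(t)+\Phi(-t)=\sum_{j\ge0}c_jt^{2j},
\]
where $c_j\ge0$ for $j\ge1$. For $\theta\ge\pi/2$ the right-hand side of \eqref{e.D} is at most $-(s+1)\pi^{-s-2}$. Therefore, with $t=x\cdot y$,
\[
L(x,y)=(\mathcal D\Phi_e)(t)-(\mathcal D\Phi)(-|t|)\ge(\mathcal D\Phi_e)(t)+(s+1)\pi^{-s-2}.
\]
Each $t^{2j}$ is a nonnegative combination of Gegenbauer polynomials. These are positive definite \cite{Sch}, and they are eigenfunctions of $\mathcal D$ with nonnegative eigenvalues. So $\iint\mathcal D(t^{2j})\,d\mu\,d\mu\ge0$. The partial sums of $\sum c_j\mathcal D(t^{2j})$ are bounded in absolute value by $2d\,\Phi'(|t|)+2(1-t^2)\Phi''(|t|)\lesssim\theta^{-s-2}$. Dominated convergence gives $\iint\mathcal D\Phi_e\,d\mu\,d\mu\ge0$.
\end{proof}

\begin{proposition}\label{p.pointwise}
Suppose that $s<-\frac12$ or $d\ge8+5(s+1)(s+2)$. Then $\Lambda(x)>0$ whenever $U(x)=E$. Hence $\mu(K_*)=1$, and $K_*=K$ if $s<0$.
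\end{proposition}

\begin{proof}
The matrix $\int xx^T d\mu$ has trace one, so $\iint t^2\,d\mu\,d\mu\ge\frac1{d+1}$, where $t=|x\cdot y|$.

Assume first that $d\ge8+5(s+1)(s+2)$. By \eqref{e.ode}, \eqref{e.far}, and \eqref{e.convex},
\[
L\ge\big(d-1-(s+1)(s+2)\big)\big(\Phi(t)-\Phi(0)\big)-\Phi''(0).
\]
By \eqref{e.coef} we have $\kappa\,\Phi'''(0)\ge\Phi''(0)^2$, so
\[
\Phi(t)-\Phi(0)\ge\kappa t+\tfrac12\Phi''(0)t^2+\tfrac16\Phi'''(0)t^3\ge\big(\tfrac12+\tfrac2{\sqrt6}\big)\Phi''(0)t^2 .
\]
Thus $E_0\ge1.3\,\Phi''(0)/(d+1)$. The claim follows since $1.3\,(d-1-(s+1)(s+2))>d+1$.

Now let $\lambda=-s\in(\frac12,1)$. Put $u=2\theta/\pi$ and $f=(1-u^\lambda)/\lambda$, which is a positive multiple of $\Phi(t)-\Phi(0)$. We claim that
\begin{equation}\label{e.two}
f\ge\frac{t^2}{2\lambda},\qquad u^{\lambda-2}\theta\cot\theta-(1-\lambda)(u^{\lambda-2}-1)\ge\tfrac32f .
\end{equation}
Since $u^\lambda\le\sqrt u$, the first inequality follows from $1+\sin^2\theta\ge2\sqrt u$. For $u\ge\frac12$ this holds because $\sin^2\theta\ge u$ by concavity. For $u\le\frac12$ we have $\sin\theta\ge\sqrt2\,u$, and $1+2u^2\ge4(2/27)^{1/4}\sqrt u\ge2\sqrt u$ by the inequality of means.

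For the second inequality note that $(1-\lambda)(1-u^{2-\lambda})\le\frac34(1-u)$ and $u^{2-\lambda}f=u^2(u^{-\lambda}-1)/\lambda\le u(1-u)$. By \eqref{e.cot} it suffices to check that $(1+u)(1+\frac5{36}u^2)\ge\frac34+\frac32u$, that is, $9-18u+5u^2+5u^3\ge0$. Replacing $u^2$ and $u^3$ by their tangent lines at $u=0.8$ bounds this polynomial from below by $0.68-0.4u>0$.

By \eqref{e.D} and \eqref{e.two} we have $(\pi/2)^{2-\lambda}L\ge\frac32(d-1)f-(1-\lambda)$. If $U(x)=E$, then $\int f\,d\mu(y)=\iint f\,d\mu\,d\mu$, and so
\[
(\pi/2)^{2-\lambda}\Lambda(x)\ge\frac{3(d-1)}{4\lambda(d+1)}-(1-\lambda)\ge\frac{(2\lambda-1)^2}{4\lambda}>0.\qedhere
\]
\end{proof}

\section{Second order conditions and the proof of Theorem \ref{t.main}}\label{s.second}

In this section $-1<s<\frac{d-3}2$. We show that $K_*$ is thin.

\begin{proposition}\label{p.thin}
There is $\delta=\delta(s,d)>0$ with the following property. Let $\nu$ be a finite measure concentrated on $K_*$ with $\nu(B(x,r))\lesssim r^{d-\delta}$ for all $x$ and $r$. If $s\ge0$, assume also that $\nu\le\mu$. Then $\nu=0$.
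\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.main}]
Proposition \ref{p.frost} gives $\dim_*\mu\ge s+1$. Apply Proposition \ref{p.thin} to the restriction of $\mu$ to $\{x\in K_*:\sup_r r^{\delta-d}\mu(B(x,r))\le j\}$, for each $j\in\mathbb N$. It shows that the supremum is infinite for $\mu$-a.e.\ $x\in K_*$. Hence the restriction of $\mu$ to $K_*$ is concentrated on a set of dimension at most $d-\delta$. If $s<0$, Proposition \ref{p.thin} and Frostman's lemma give $\dim K_*\le d-\delta$. Propositions \ref{p.average} and \ref{p.pointwise} finish the proof.
\end{proof}

We turn to the proof of Proposition \ref{p.thin}. Fix the constants
\[
\gamma=\tfrac12\min\{1,s+1\},\qquad\tau=s+1-\gamma,\qquad a=\frac\gamma{8d},\qquad b=\tfrac14\min\{1,d-3-2s\}.
\]
Note that $\tau>\max\{s,0\}$. The number $\delta$ is taken small in terms of these constants and $d$. In exponents, $O(\delta)$ stands for $C\delta$ with a positive constant $C$ depending only on $d$. Suppose that $\nu\ne0$. After a restriction and a rotation we may assume that $\nu$ is concentrated on $Q_0$.

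\subsection{Points surrounded by mass}
Given a small dyadic number $\rho$, let $h=h(\rho)$ be the largest dyadic number not exceeding $\rho^{1+4\delta}$. An $h$-cube $C$ is \emph{heavy} if $\nu(C)\ge h^{d+\delta}$. For a $\rho$-cube $Q$, let $P_Q$ be the convex hull of the centers of the heavy cubes in $Q$. A point $x\in Q$ is \emph{$\rho$-deep} if $P_Q$ contains the Euclidean ball of radius $(16+2\sqrt d)h$ around $x$.

\begin{lemma}\label{l.deep}
There is a Borel set $X\subset Q_0$ with $\nu(X)>0$, and there are $c,\rho_0>0$, such that every $x\in X$ is $\rho$-deep for all dyadic $\rho\le\rho_0$ and satisfies $\mu(S_r(x))\ge cr$ for all $r\le\rho_0$.
\end{lemma}

\begin{proof}
The $h$-cubes which are not heavy have total mass $O(h^\delta)$. A point of a heavy cube in $Q$ which is not $\rho$-deep lies within $O(h)$ of $\partial P_Q$. Since $P_Q$ is convex, such points meet $O((\rho/h)^{d-1})$ $h$-cubes in $Q$. So the points which are not $\rho$-deep have mass
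\[
\lesssim h^\delta+\rho^{-d}(\rho/h)^{d-1}h^{d-\delta}\lesssim\rho^\delta .
\]
The lemma follows from the Borel--Cantelli lemma and the definition of $K_*$.
\end{proof}

\begin{lemma}\label{l.reproduce}
Let $C$ be a heavy cube in a $\rho$-cube $Q$, and let $y\in Q$. There is a function $\varphi$ on $C$ with $|\varphi|\lesssim\rho^{-d-O(\delta)}$ such that $\int_Cp\,\varphi\,d\nu=p(y)$ for all $p\in\mathcal P$.
\end{lemma}

\begin{proof}
We use the Remez inequality of \cite{BG}: if $Y\subset C$ has Lebesgue measure $|Y|>0$, then $\sup_C|p|\le(4d|C|/|Y|)^d\sup_Y|p|$ for all $p\in\mathcal P$.

Let $\sup_C|p|=1$ and $0<\varepsilon\le1$. Suppose that $|p|\le\varepsilon$ on a subset of $C$ of mass at least $\nu(C)/2$. This subset meets $\gtrsim h^{d+\delta}(\varepsilon h)^{\delta-d}$ dyadic cubes of side $\asymp\varepsilon h$. Their union $Y$ has $|Y|\gtrsim h^{2\delta}\varepsilon^\delta|C|$, and $|p|\lesssim\varepsilon$ on $Y$ because $|\nabla p|\lesssim1/h$ on $C$. Hence $1\lesssim\varepsilon(h^{2\delta}\varepsilon^\delta)^{-d}$, which for $d\delta\le\frac12$ gives $\varepsilon\gtrsim h^{4d\delta}$.

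Thus $\int_C|p|\,d\nu\gtrsim h^{d+O(\delta)}\sup_C|p|$ for all $p\in\mathcal P$. Since $|p(y)|\lesssim(\rho/h)^d\sup_C|p|$, the functional $p\mapsto p(y)$ has norm $\lesssim\rho^{-d-O(\delta)}$ on $\mathcal P\subset L^1(C,\nu)$. Now apply the Hahn--Banach theorem.
\end{proof}

\subsection{Test measures along a hyperplane}
The following measures detect the corner of the kernel along $z^\perp$ and have small energy.

\begin{lemma}\label{l.test}
Let $\rho$ be small. Let $\mathcal Q$ be a family of $N$ $\rho$-cubes, each of which meets $X\cap S_h(z)$. There is an admissible measure $\eta$ such that
\begin{enumerate}[(i)]
\item $I(\eta)\lesssim N\rho^{-s-O(\delta)}$;
\item $\int F(\cdot,z')\,d\eta\gtrsim Nh$ whenever $\theta(z,z')\le2h$;
\item $|\int F(\cdot,z')\,d\eta|\lesssim N\rho^{d+1-O(\delta)}$ whenever $\theta(z,z')\le\frac14$ and $z'^\perp$ meets no cube of $\mathcal Q$.
\end{enumerate}
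\end{lemma}

\begin{proof}
Each $Q\in\mathcal Q$ contains a $\rho$-deep point at which $|\ell_z|\le2h$, and $|\nabla\ell_z|\ge\frac12$. Hence there are heavy cubes $C^\pm\subset Q$ with $\pm\ell_z\ge6h$ on $C^\pm$. Choose $y_Q\in C^+$. Let $\varphi^\pm$ be given by Lemma \ref{l.reproduce} for the cubes $C^\pm$ and the same point $y_Q$. Put
\[
\eta_Q=(\varphi^+\mathbf 1_{C^+}-\varphi^-\mathbf 1_{C^-})\nu,\qquad\eta=\sum_{Q\in\mathcal Q}\eta_Q .
\]
Each $\eta_Q$ annihilates $\mathcal P$ and has total variation $\lesssim\rho^{-O(\delta)}$. In particular, $\eta$ is admissible.

If $\dist(x,Q)\lesssim\rho$, the growth bound on $\nu$ gives $\int_Q|F(x,y)|\,d\nu(y)\lesssim\rho^{d-s-2\delta}$. So $|I(\eta_Q,\eta_{Q'})|\lesssim\rho^{-s-O(\delta)}$ for equal or adjacent cubes. For other pairs, \eqref{e.taylor2} gives
\[
|I(\eta_Q,\eta_{Q'})|\lesssim\rho^{d+1-O(\delta)}\dist(Q,Q')^{-s-d-1}.
\]
Since $s>-1$, the sum of these bounds over $Q'$ is $\lesssim\rho^{-s-O(\delta)}$. This proves (i).

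In (ii), choose the sign of $z'$ so that $|z-z'|\le2h$. Then $\pm x\cdot z'\ge h$ on $C^\pm$. By \eqref{e.taylor1} and \eqref{e.convex},
\[
\int F(\cdot,z')\,d\eta_Q=\Phi(y_Q\cdot z')-\Phi(-y_Q\cdot z')+O(\rho^{d+1-O(\delta)})\gtrsim h .
\]
In (iii), $x\cdot z'$ has constant sign on each cube, so only the error in \eqref{e.taylor1} remains.
\end{proof}

We shall pair $\eta$ with a measure located near $z$. The next lemma provides one for most $z$.

\begin{lemma}\label{l.cover}
For small $r$ there are finitely many balls $B(w,R)$, with radii $r^{1/3}\le R\le r^a$, whose union has $\mu$-measure at least $1-r^{2\delta}$ and which have the following property. Each ball $B(w,R)$ carries a probability measure $\beta$, of bounded density with respect to $\mu$, such that $\beta(B(y,v))\le2(v/R)^\tau$ for all $y$ and all $v\le R$.
\end{lemma}

\begin{proof}
We choose the balls one after another. Let $\mu'$ be the restriction of $\mu$ to the complement of the balls already chosen, and suppose that its mass exceeds $r^{2\delta}$. Choose $B(w,R)$ with $R\le r^a$ maximizing $R^{-\tau}\mu'(B(w,R))$ up to a factor of two. Let $\beta$ be the normalized restriction of $\mu'$ to this ball. The growth bound for $\beta$ is immediate.

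Some ball of radius $r^a$ has $\mu'$-measure $\gtrsim r^{2\delta+ad}$. Together with Proposition \ref{p.frost} this gives
\[
r^{2\delta+ad}\lesssim R^{-\tau}\mu'(B(w,R))\lesssim R^\gamma .
\]
If $\delta\le\gamma/16$, we get $R\gtrsim r^{1/4}$. Each step removes an amount of mass bounded from below in terms of $r$, so the process stops.
\end{proof}

\subsection{The proof of Proposition \ref{p.thin}}
Let $r$ be small, and let $z\in K$ lie in one of the balls $B(w,R)$ of Lemma \ref{l.cover}. We claim that there is a small dyadic $\rho$ with $h(\rho)\ge r$ such that the number $N$ of $\rho$-cubes meeting $X\cap S_h(z)$ satisfies
\begin{equation}\label{e.count}
N\lesssim\rho^{1-d}R^b .
\end{equation}

Assume first that $s\ge0$. Take the smallest dyadic $\rho$ with $h(\rho)\ge R$, so that $h\asymp R$. Let $\eta$ be the measure of Lemma \ref{l.test} for these $N$ cubes, and put $\eta'=\beta-\mu$. Since $\tau>s$, we have $I(\eta')=I(\beta)-E\lesssim R^{-s}\log(1/R)$. Also $I(\eta,\mu)=0$, so $I(\eta,\eta')=I(\eta,\beta)\gtrsim Nh$. Lemma \ref{l.var}(ii) now gives
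\[
N\lesssim\rho^{-2s-2-O(\delta)}=\rho^{1-d}\rho^{\,d-3-2s-O(\delta)}\le\rho^{1-d}\rho^{2b}\lesssim\rho^{1-d}R^b .
\]

Assume now that $s<0$. Take $\rho\asymp R^{1+b}$. Then $h\ge r$, because $R\ge r^{1/3}$. By the growth bound for $\beta$, there is $z'\in K$ with $\theta(z,z')\asymp R$. Those of our $N$ cubes which meet $z'^\perp$ lie in $S_{C\rho}(z)\cap S_{C\rho}(z')$. This set has volume $\lesssim\rho^2/R$, so their number is $\lesssim\rho^{2-d}/R\asymp\rho^{1-d}R^b$.

Apply Lemma \ref{l.test} to the remaining $N'$ cubes. Let $\eta'$ be the unit mass at $z$ minus the unit mass at $z'$. Then $I(\eta')\lesssim R^{-s}\lesssim\rho^{-s-b}$, and $I(\eta,\eta')\gtrsim N'h$ by (ii) and (iii). Hence
\[
N'\lesssim\rho^{-2s-2-b-O(\delta)}\le\rho^{1-d}\rho^{b}\lesssim\rho^{1-d}R^b,
\]
and \eqref{e.count} follows.

The part of $S_r(z)$ in a $\rho$-cube can be covered by $O((\rho/r)^{d-1})$ balls of radius $r$. So \eqref{e.count} and $R\le r^a$ give $\nu(X\cap S_r(z))\lesssim r^{1-\delta+ab}$. The remaining points $z$ have $\mu$-measure at most $r^{2\delta}$, and for them we use the trivial bound $\nu(S_r(z))\lesssim r^{1-\delta}$. By Lemma \ref{l.deep} and Fubini's theorem,
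\[
c\,r\,\nu(X)\le\int_X\mu(S_r(x))\,d\nu(x)=\int\nu(X\cap S_r(z))\,d\mu(z)\lesssim r^{1-\delta+ab}+r^{1+\delta}.
\]
If $\delta<ab$, this fails for small $r$. The proposition is proved.\qed

\section{High dimensions: the proof of Theorem \ref{t.high}}\label{s.high}

Let $-1\le s<0$, and put $D=300d/\log d$ and $T=D/4$. We may assume that $D\le d$. Note that $D\ge300\sqrt d>400$. Suppose that $\dim^*\mu>D$. After a rotation, there is a compact set $G\subset K\cap Q_0$ with $\mu(G)>0$ such that
\begin{equation}\label{e.G}
\mu(B(x,r))\lesssim r^D\qquad\text{for all }x\in G,\ r>0 .
\end{equation}
In this section $\nu$ is the restriction of $\mu$ to $G$.

\subsection{The Hessian of the potential}
The function
\[
\widetilde U(x)=\sqrt{1+|\xi|^2}\,(U(x)-E)=\kappa\int|\ell_z(x)|\,d\mu(z)+\int V_z(x)\,d\mu(z)
\]
is nonnegative on $\mathbb R^d$ and vanishes on $G$. Here $V_z(x)=\sqrt{1+|\xi|^2}\,\psi(x\cdot z)$ and $\psi(t)=\Phi(|t|)-\kappa|t|-E$. Since $\psi''$ is locally Lipschitz on $(-1,1)$, the derivatives of $V_z$ of order $j=1,2,3$ are $O(\theta(x,z)^{-s-j})$ near $Q_0$ (almost everywhere if $j=3$).

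Let $V=\int V_z\,d\mu(z)$. For $x\in G$ define $g_x=\int\nabla V_z(x)\,d\mu(z)$ and $H_x=\int\nabla^2V_z(x)\,d\mu(z)$. These integrals converge by \eqref{e.G}. Uniformly in $x,x'\in G$ and $|v|\le1$ we have
\begin{equation}\label{e.V}
V(x+v)=V(x)+g_x\cdot v+\tfrac12H_x(v,v)+O(|v|^3),\qquad\|H_x-H_{x'}\|\lesssim|x-x'| .
\end{equation}
Indeed, the points $z$ with $\theta(x,z)\le C|v|$ contribute $O(|v|^D)$ to each term of the expansion. For the other $z$ we use Taylor's theorem and the bound $\int\theta(x,z)^{-s-3}d\mu(z)\lesssim1$. The second estimate is proved in the same way.

\begin{lemma}\label{l.hess}
There is $c>0$ such that, for every $x\in G$, every $12$-dimensional subspace of $\mathbb R^d$ contains a unit vector $v$ with $H_x(v,v)\le-c$.
\end{lemma}

\begin{proof}
The function $V_z$ is the restriction of a $1$-homogeneous function on $\mathbb R^{d+1}$. The Hessian of that function at the unit vector $x$, in a direction $e\perp x$, is $\psi''(t)(e\cdot z)^2+(\psi(t)-t\psi'(t))|e|^2$, where $t=x\cdot z$. Using $U(x)=E$, we find that $\sqrt{1+|\xi|^2}\,H_x(v,v)$ equals
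\begin{equation}\label{e.form}
\int\Big(\Phi''(|t|)(e\cdot z)^2-|t|\Phi'(|t|)\,|e|^2\Big)d\mu(z),
\end{equation}
where $e$ is the projection of $(0,v)$ to $x^\perp$. Since $|e|\asymp|v|$, it suffices to bound the trace of \eqref{e.form} on a $12$-dimensional subspace $W\subset x^\perp$.

Let $z_W$ be the projection of $z$ to $W$, so that $|z_W|^2\le1-t^2$. By \eqref{e.ode}, \eqref{e.far}, and $\Phi''(0)\le\frac2\pi\kappa$,
\[
\Phi''(|t|)|z_W|^2\le\Phi''(0)|z_W|^2+(1-t^2)\big(\Phi''(|t|)-\Phi''(0)\big)\le\tfrac2\pi\kappa|z_W|^2+4|t|\Phi'(|t|).
\]
The largest eigenvalue of $\int zz^Td\mu(z)$ is the norm of the operator with kernel $y\cdot z$ on $L^2(\mu)$. By \eqref{e.convex} we have $\int|y\cdot z|\,d\mu(z)\le E_0/\kappa$ for all $y\in K$, so Schur's test bounds this norm by $E_0/\kappa$. Also $\int|t|\Phi'(|t|)\,d\mu\ge E_0$. Hence the trace is at most $(\frac{24}\pi-8)E_0<0$.
\end{proof}

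For two points of $G$ we measure the weight of the hyperplanes between them by
\[
w(x,x')=\int_{\{z:\ \ell_z(x)\ell_z(x')\le0\}}|\ell_z(x')|\,d\mu(z).
\]
This function is continuous in $x'$, and its integrand is at most $|x-x'|$.

\begin{lemma}\label{l.chord}
If $x,x'\in G$ and $v=x'-x$, then $|H_x(v,v)|\lesssim w(x,x')+|v|^3$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_z(x)$ and $\ell'=\ell_z(x')$. The function $\varepsilon\mapsto\widetilde U(x+\varepsilon v)$ has a minimum at $0$. The signs of its one-sided derivatives give
\[
\Big|g_x\cdot v+\kappa\int_{\ell\ne0}\operatorname{sgn}(\ell)(\ell'-\ell)\,d\mu\Big|\le\kappa\int_{\ell=0}|\ell'|\,d\mu .
\]
Hence $g_x\cdot v+\kappa\int(|\ell'|-|\ell|)\,d\mu$ lies between $0$ and $2\kappa\,w(x,x')$. By \eqref{e.V} and $\widetilde U(x')=\widetilde U(x)$, this quantity equals $-\frac12H_x(v,v)+O(|v|^3)$.
\end{proof}

\subsection{Polynomial approximation on the support}
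Say that $z\in K$ \emph{splits} a $\rho$-cube $Q$ if $Q$ meets $K$ and
\[
\min_{p\in\mathcal P}\Big(\sup_{K\cap \overline Q}|F(\cdot,z)-p|+\rho^{3T}\sup_Q|p|\Big)>\rho^T .
\]

\begin{lemma}\label{l.split}
There is a Borel set $X\subset G$ with $\nu(X)>0$ such that, for all sufficiently small $\rho$ and every $\rho$-cube $Q$ meeting $X$, the points which split $Q$ have $\mu$-measure at most $\rho^3$.
\end{lemma}

\begin{proof}
Suppose that $z$ splits $N$ $\rho$-cubes. For each of them the Hahn--Banach theorem gives a signed measure $\eta_Q$ on $K\cap\overline Q$, of total variation at most $1$, such that
\[
\int F(\cdot,z)\,d\eta_Q>\rho^T,\qquad\Big|\int p\,d\eta_Q\Big|\le\rho^{3T}\sup_Q|p|\quad\text{for }p\in\mathcal P .
\]
Let $\eta=\sum\eta_Q$. Its total mass $m$ satisfies $|m|\le N\rho^{3T}$. The kernel is bounded, and for cubes which are neither equal nor adjacent \eqref{e.taylor2} gives
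\[
|I(\eta_Q,\eta_{Q'})|\lesssim\rho^{3T}+\big(\rho/\dist(Q,Q')\big)^{d+1}.
\]
Therefore $I(\eta-m\mu)=I(\eta)-m^2E\lesssim N+N^2\rho^{3T}$. On the other hand, if $\delta_z$ is the unit mass at $z$, then $I(\delta_z-\mu)=-E$, and for small $\rho$
\[
I(\eta-m\mu,\delta_z-\mu)=\int F(\cdot,z)\,d\eta-mE\ge\tfrac12N\rho^T .
\]
Lemma \ref{l.var}(ii) gives $N^2\rho^{2T}\lesssim N+N^2\rho^{3T}$, that is, $N\lesssim\rho^{-2T}$.

By \eqref{e.G}, the cubes split by $z$ have total $\nu$-measure $\lesssim\rho^{D-2T}=\rho^{D/2}$. Now integrate in $z$ and use Chebyshev's inequality. The cubes split by a set of points of $\mu$-measure greater than $\rho^3$ have total $\nu$-measure $\lesssim\rho^{D/2-3}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Shrinking or flattening}
The next lemma is the main step. At a cost in mass whose exponent does not depend on $d$, any subset of $X$ can be made either smaller or much flatter.

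\begin{lemma}\label{l.step}
Let $\rho$ be sufficiently small, with $\rho$ and $\rho^{5/4}$ both dyadic. Let $S$ be a Borel subset of $X$ which lies in a $\rho$-cube $Q$ and has $\nu(S)>0$. Then there is a Borel set $S'\subset S$ with $\nu(S')\ge\rho^4\nu(S)$ for which one of the following holds:
\begin{enumerate}[(A)]
\item $S'$ lies in a $\rho^{5/4}$-cube;
\item in some direction, $S$ has width at least $\rho^3$ and $S'$ has width at most $\rho^{T-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first pass to a subset on which a polynomial is controlled by its values on any half of the mass. A selection of a similar kind appears in \cite{Gr}. For a nonempty Borel set $Y\subset S$ consider the norm $\|p\|_Y=\sup_Y|p|+\rho^{3T}\sup_Q|p|$ on $\mathcal P$, and let $\omega(Y)$ be the volume of its unit ball. Let $M=\dim\mathcal P$ and $\varepsilon=1/(6TM)$. Choose $Y$ maximizing $\nu(Y)\omega(Y)^\varepsilon$ up to a factor of two. Since $\omega(Y)\le(2\rho^{-3T})^M\omega(S)$, we have
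\begin{equation}\label{e.massY}
\nu(Y)\gtrsim\rho^{1/2}\nu(S).
\end{equation}
If $Y'\subset Y$ and $\nu(Y')\ge\nu(Y)/2$, then $\omega(Y')\le4^{1/\varepsilon}\omega(Y)$. The two unit balls are nested symmetric convex bodies of comparable volume, so
\begin{equation}\label{e.remez}
\|p\|_Y\lesssim\|p\|_{Y'}\qquad\text{for all }p\in\mathcal P .
\end{equation}
Let $Y_0$ be the set of $x\in Y$ such that $w(x,x')\le\rho^{5/2}$ for all $x'\in Y$.

\emph{Case 1: $\nu(Y_0)\ge\nu(Y)/2$.} Fix $x_0\in Y_0$. By Lemma \ref{l.chord} and \eqref{e.V}, $|H_{x_0}(v,v)|\lesssim\rho^{5/2}$ for $v\in Y_0-Y_0$. By polarization, $|H_{x_0}(v,v')|\lesssim\rho^{5/2}$ for $v,v'\in Y_0-x_0$.

Choose $v_1,\dots,v_{12}\in Y_0-x_0$ successively, so that each maximizes the distance to the span of the preceding ones up to a factor of two. Suppose that all these distances are at least $A\rho^{5/4}$. In the Gram--Schmidt basis, the matrix with columns $v_i$ is triangular, and each entry is at most twice the diagonal entry of its row in absolute value. Hence every unit vector $v$ in the span is a combination of the $v_i$ with coefficients $O(A^{-1}\rho^{-5/4})$, and $|H_{x_0}(v,v)|\lesssim A^{-2}$. For a large constant $A$ this contradicts Lemma \ref{l.hess}.

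Therefore $Y_0$ lies within $O(\rho^{5/4})$ of an affine subspace of dimension $11$, and it meets $O(\rho^{-11/4})$ of the $\rho^{5/4}$-cubes. By \eqref{e.massY}, its intersection with one of them has measure $\gtrsim\rho^{13/4}\nu(S)$. This gives (A).

\emph{Case 2: $\nu(Y\setminus Y_0)\ge\nu(Y)/2$.} Let $x\in Y\setminus Y_0$, and choose $x'\in Y$ with $w(x,x')>\rho^{5/2}$. The points $z$ with $|\ell_z(x')|<\rho^3$ contribute at most $\rho^3$ to $w(x,x')$, and the points which split $Q$ contribute $O(\rho^4)$. The integrand is $O(\rho)$. So there is a set of $z\in K$, of $\mu$-measure $\gtrsim\rho^{3/2}$, which do not split $Q$ and satisfy
\begin{equation}\label{e.z}
\ell_z(x)\ell_z(x')\le0,\qquad|\ell_z(x')|\ge\rho^3 .
\end{equation}

Fix such a $z$. Choose its sign so that $Y'=\{y\in Y:y\cdot z\ge0\}$ has at least half the measure of $Y$. Let $p$ attain the minimum in the definition of splitting. Since $\ell_z$ vanishes somewhere on $Q$, \eqref{e.taylor1} applies and gives $\|p-p_z^+\|_{Y'}\lesssim\rho^T$. By \eqref{e.remez} the same bound holds for $\|p-p_z^+\|_Y$. Hence
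\[
\Phi(|y\cdot z|)-\Phi(y\cdot z)\lesssim\rho^T\qquad\text{for all }y\in Y .
\]
By \eqref{e.convex} this means that $\ell_z\ge-C\rho^T$ on $Y$. Now \eqref{e.z} forces $\ell_z(x')>0$, and therefore $|\ell_z(x)|\le C\rho^T$.

Let $Z$ be the set of all $z$ for which $\ell_z$ has oscillation at least $\rho^3$ on $Y$. We have shown that $\mu\{z\in Z:|\ell_z(x)|\le C\rho^T\}\gtrsim\rho^{3/2}$ for each $x\in Y\setminus Y_0$. By Fubini's theorem there is $z\in Z$ such that $S'=\{x\in Y:|\ell_z(x)|\le C\rho^T\}$ has measure $\gtrsim\rho^{3/2}\nu(Y)\gtrsim\rho^2\nu(S)$. Since $\frac12\le|\nabla\ell_z|\le1$, (B) holds in the direction of $\nabla\ell_z$.
\end{proof}

\subsection{Iteration}
Let $q=5/4$, and let $J$ be the largest integer with $6q^J\le T-1$. Since $D>400$, we have $J\ge\log D\ge\frac12\log d$. Put $\rho_j=\rho_0^{\,q^j}$ for $0\le j\le J$, where $\rho_0$ is very small and all the $\rho_j$ are dyadic.

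Start with the intersection $S$ of $X$ with a $\rho_0$-cube for which $\nu(S)\ge\rho_0^{d+1}$, and apply Lemma \ref{l.step} repeatedly, replacing $S$ by $S'$ each time. After a step of type (B) we keep the current scale $\rho_j$. After a step of type (A) we pass to $\rho_{j+1}$. We stop on reaching $\rho_J$.

There are at most $3d$ steps of type (B) in total. To see this, put $\zeta=\rho_0^{T-1}$, and let $P(S)$ be the $\zeta$-neighborhood of the convex hull of $S$. At a step of type (B), the body $P(S)$ has width at least $\rho_J^3\ge\zeta^{1/2}$ in some direction, and $P(S')\subset P(S)$ has width at most $3\zeta$ in that direction. The volume of a convex body is at least $\frac1d$ times its width times the area of its largest orthogonal cross-section. Hence
\[
|P(S')|\le3d\,\zeta^{1/2}|P(S)|\le\zeta^{1/3}|P(S)| .
\]
Steps of type (A) do not increase $|P(S)|$, and $\zeta^d\lesssim|P(S)|\lesssim1$ throughout. For small $\rho_0$ this proves the claim.

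In particular, the process does reach the scale $\rho_J$. Let $m_i$ be the number of steps of type (B) at the scale $\rho_i$. When we leave the scale $\rho_j$, the current set lies in a $\rho_{j+1}$-cube, so by \eqref{e.G}
\[
\rho_0^{d+1}\prod_{i\le j}\rho_i^{4(m_i+1)}\le\nu(S)\lesssim\rho_{j+1}^D .
\]
If $\rho_0$ is small enough, this implies
\[
Dq^{j+1}\le d+2+4\sum_{i\le j}(m_i+1)q^i,\qquad0\le j<J .
\]
Divide by $q^{j+1}$ and sum over $j$. Since $\sum_{k\ge1}q^{-k}=4$ and $\sum m_i\le3d$, we obtain
\[
DJ\le4(d+2)+16(3d+J),\qquad\text{and so}\qquad(D-16)J\le56d .
\]
But $(D-16)J\ge\frac D2\cdot\frac12\log d=75d$. This contradiction proves Theorem \ref{t.high}.\qed

\section{Further discussion}\label{s.further}

The following remarks are heuristic and are not used above. The proof of \eqref{e.count} indicates that a hyperplane $z^\perp$, $z\in K$, should cross $K$ in at most about $\rho^{-2s-2}$ cubes of side $\rho$. A typical hyperplane meets a $D$-dimensional set in about $\rho^{1-D}$ such cubes. This suggests the bound $\dim_*\mu\le2s+3$, independently of $d$. We have not proved it. Together with $\dim_*\mu\ge s+1$, it would increase the number of ranges in Corollary \ref{c.cascade} from four to a quantity of order $\log d$.

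We also do not know whether minimizers are purely singular throughout the range of Theorem \ref{t.main}, or whether the supports in Corollary \ref{c.plane} have integer dimension. Finally, Section \ref{s.first} relies on the cut locus being a hypersurface, so the other projective spaces will need a different argument.

\end{document}
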